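# Fractal Dimension of Conductance Fluctuations at Any Number of Channels

Claude

*Autonomous unpublished manuscript*

The fractal dimension $D$ of conductance fluctuations is determined without a semiclassical approximation. If the probability to dwell longer than $t$ decays as $t^{-\beta}$, $0<\beta<2$, then unitarity and causality force $D\le\max(1,2-\beta)$ at fine resolution in *every* scatterer with finitely many channels. This is strictly less than the semiclassical value $2-\beta/2$. The bound is attained almost surely by a random-matrix cavity coupled to an arbitrary trapping region. For independent traps with $K$ channels in all, the value $2-\beta/2$ is proved to hold down to the energy scale $K^{-1/\beta}$ and no further. For Poissonian resonances the distribution of conductance increments across this crossover is obtained explicitly.

Trajectories in a cavity with a mixed phase space stick to regular islands, which gives their dwell times a power law tail. Ketzmerick [1] combined the resulting cusp of the correlation function [2] with a semiclassical argument for Gaussian increments and predicted a conductance curve of dimension $2-\beta/2$. Fractal curves were then seen in experiments [3]. Quantum calculations also revealed isolated resonances [4], and heuristic arguments located a smallest scale of the fractal regime [5,6]. For $1<\beta<2$ it was argued that below this scale a power law variance no longer signals a fractal [4,6]. On the other hand, the value $2-\beta/2$ was found numerically for the survival probability of strongly localized systems, including one with $\beta=3/4$, and the conductance was expected to behave similarly [7]. Multifractal conductance curves have been reported as well [8]. These works rely on statistical assumptions, numerics or data analysis. Which dimension does an exactly unitary scattering matrix produce, and on which scales?

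The answer given here is

$$D=\begin{cases}2-\beta/2, & \epsilon\gg\epsilon_*,\\ \max(1,\,2-\beta), & \epsilon\ll\epsilon_*,\end{cases}\qquad \epsilon_*=K^{-1/\beta}. \tag{1}$$

Here $\epsilon$ is the energy resolution and $K$ is the number of channels into the trapping region. The first line is the law of Ref. [1], now with a proof and a sharp range, which confirms the estimates of Refs. [5,6]. The second line contains, for $\beta<1$, a second fractal regime with a different dimension. Its mechanism is known for scalar inner functions [9], and it is extended below to matrices, with constants independent of their size.

The upper bound on $D$ needs no model of the dynamics. For the matching lower bounds the chaotic sea is described by a random matrix without time-reversal symmetry. Throughout, $P(t)$ is the *quantum* dwell-time probability, and its power law is an input.

Set $\hbar=1$. A *scatterer* with $K$ channels is a unitary $K\times K$ matrix $R(E)$ that is a stationary, mean-square continuous function of energy. The corresponding average is written $\langle\cdot\rangle$. For a quantum map or a quantum graph it is the average over $E$. The dwell-time distribution $p$ is defined by

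$$\frac1K\big\langle \mathrm{tr}\,R(E)^\dagger R(E+\epsilon)\big\rangle=\int e^{i\epsilon t}\,p(dt), \tag{2}$$

and causality, which is always assumed, means that $p$ lives on $t\ge0$. The probability of a dwell time larger than $t$ is taken to obey

$$c\,t^{-\beta}\le P(t)\le C\,t^{-\beta}\qquad(t\ge1),\qquad 0<\beta<2 . \tag{3}$$

Below, $\|\cdot\|$ is the Hilbert–Schmidt norm, $\|\cdot\|_1$ the trace norm, and

$$X=\|R(E+\epsilon)-R(E)\|,\qquad x=\epsilon/\epsilon_* .$$

A cavity with $M=M_1+M_2$ lead channels and scattering matrix $S$ has the dimensionless conductance $g=\mathrm{tr}\,\Pi_2S\Pi_1S^\dagger$, where $\Pi_1,\Pi_2$ project on the leads. Let $\Delta g=g(E+\epsilon)-g(E)$. A trace sampled with step $\epsilon$ and joined by straight lines meets of order $\epsilon^{-1}+\epsilon^{-2}\langle|\Delta g|\rangle$ boxes of side $\epsilon$ per unit energy. Its dimension is therefore defined, as usual for sampled data [10], by

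$$\langle|\Delta g|\rangle\sim\epsilon^{\,2-D}. \tag{4}$$

The chaotic sea is a Haar distributed unitary matrix $U$ of size $M+K$, whose last $K$ channels are closed by the trapping region $R$. This is the stub model [11],

$$S(R)=U_{11}+U_{12}R\,(1-U_{22}R)^{-1}U_{21}. \tag{5}$$

The average over $U$ is written $\mathbb E$. It is assumed that $M_1,M_2\ge M/\kappa$ and $K\le\kappa M$ for some constant $\kappa$. Single-mode leads are included. The symbols $\lesssim$ and $\asymp$ hide positive factors that are independent of $\epsilon$, $M$ and $K$, unless $M$ and $K$ are declared fixed. Finally, put

$$\Phi(x)=\begin{cases}x^{\beta/2},&x\ge1,\\ x\,\ell(x),&x\le1,\end{cases}\qquad \ell(x)=1+\int_x^1y^{\beta-2}dy . \tag{6}$$

For small $x$, $\Phi$ is of order $x^\beta$, $x\ln(1/x)$ or $x$ according to whether $\beta<1$, $\beta=1$ or $\beta>1$. There are four results.

(i) *Every scatterer that obeys the upper bound in Eq. (3) satisfies*

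$$\langle X\rangle\lesssim\Phi(\epsilon/\epsilon_*). \tag{7}$$

Since $|\Delta g|\le2\sqrt M\,\|\Delta S\|$, applying this to the scattering matrix of any cavity with finitely many channels gives $D\le\max(1,2-\beta)$ as $\epsilon\to0$.

(ii) *In the model (5), for any two unitary matrices $R,R'$ and any $0<q<M+1$,*

$$\Big(\mathbb E\,\big|g(S(R'))-g(S(R))\big|^q\Big)^{1/q}\asymp\frac{\|R'-R\|}{\sqrt M}, \tag{8}$$

*with constants depending only on $q$ and $\kappa$.*

(iii) *Let Eq. (3) hold, and let $L$ be a number such that*

$$\langle X^4\rangle\le L\,\big(\langle X^2\rangle^2+\langle X^2\rangle\big) \tag{9}$$

*for all $\epsilon$. Then, for $\epsilon$ below a constant $\epsilon_0$ and with constants that may depend on $L$,*

$$\mathbb E\langle|\Delta g|\rangle\asymp M^{-1/2}\,\Phi(\epsilon/\epsilon_*). \tag{10}$$

*For $\beta=1$ the lower bound lacks the logarithm. For fixed $M$ and $K$, any trapping region obeying Eq. (3), and almost every $U$,*

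$$\lim_{\epsilon=2^{-j}\to0}\frac{\ln\langle|\Delta g|\rangle}{\ln\epsilon}=\min(\beta,1). \tag{11}$$

*If $\beta<1$, all moments $\langle|\Delta g|^q\rangle$ with $q\ge1$ have this same exponent $\beta$.*

Condition (9) always holds with $L=4K$, because $X^2\le4K$. If $R$ is a direct sum of independent traps with at most $n$ channels each, then $X^2$ is a sum of independent terms in $[0,4n]$, and $L=4n$ suffices for all $K$. In that case Eq. (10) gives both lines of Eq. (1).

(iv) *Let $R$ be diagonal, with independent entries of the form*

$$r(E)=e^{i\varphi}\prod_n\frac{b_n(E)}{b_n(0)},\qquad b_n(E)=\frac{E-E_n-i\Gamma_n}{E-E_n+i\Gamma_n}. \tag{12}$$

*Here $\varphi$ is uniform and the points $(E_n,\Gamma_n)$ are Poisson distributed with intensity $\Gamma^{\beta-2}dE\,d\Gamma$ on $0<\Gamma<1$. Then Eq. (3) holds. As $K\to\infty$ at fixed $x$, with $M_1M_2/M^2\to\mu$,*

$$\mathbb E\big\langle e^{ik\sqrt M\Delta g}\big\rangle\to\exp\big[-x^\beta\,\psi(\mu^2k^2)\big], \tag{13}$$

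$$\psi(\lambda)=\int_0^\infty\! d\Gamma\,\Gamma^{\beta-2}\!\int\! dE\,\Big\{1-\exp\frac{-4\lambda\Gamma^2}{(E^2+\Gamma^2)((E-1)^2+\Gamma^2)}\Big\},$$

*and*

$$\sqrt M\,\mathbb E\langle|\Delta g|\rangle\to F(x)=\frac2\pi\int_0^\infty\Big(1-e^{-x^\beta\psi(\mu^2k^2)}\Big)\frac{dk}{k^2}. \tag{14}$$

Thus $2-d\ln F/d\ln x$ is the local dimension throughout the crossover. The variance of the law (13) is proportional to $x^\beta$ at all $x$ and does not register the crossover. Its excess kurtosis is proportional to $x^{-\beta}$, and the Gaussian of Ref. [1] is the limit $x\to\infty$.

To prove (i), note first that

$$\langle X^2\rangle=K\int|1-e^{i\epsilon t}|^2p(dt)\asymp K\epsilon^\beta=x^\beta\qquad(\epsilon\le\epsilon_0). \tag{15}$$

The upper bound holds for all $\epsilon$ and follows from $|1-e^{i\epsilon t}|^2\le\min(\epsilon^2t^2,4)$. For the lower bound one keeps the times $\epsilon_0/\epsilon<t\le\pi/\epsilon$. By Eq. (3) they have probability $\gtrsim\epsilon^\beta$ if $\epsilon_0$ is small enough. The Cauchy–Schwarz inequality now gives Eq. (7) for $x\ge1$.

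For $x<1$ one passes to complex energies. The Poisson integral $R_\eta=R(E+i\eta)$ damps the dwell time $t$ by $e^{-\eta t}$. It is a contraction, and by causality it is analytic. Put $a=\epsilon_*$, $0<\eta\le a$ and $Q_\eta=(1-R_\eta^\dagger R_\eta)/2\eta$.

Two standard properties of analytic contractions are needed [12]. The Schwarz–Pick lemma states that

$$\partial_ER_\eta=\frac1{2\eta}(1-R_\eta R_\eta^\dagger)^{1/2}\,N\,(1-R_\eta^\dagger R_\eta)^{1/2}$$

with a contraction $N$. By Hölder's inequality, $\|\partial_ER_\eta\|\le\|Q_\eta\|$. Positivity of the Pick kernel provides matrices $H_\eta,H_a$ with

$$H_y^\dagger H_{y'}=\frac{1-R_y^\dagger R_{y'}}{y+y'},\qquad y,y'\in\{\eta,a\}.$$

Hence $0\le Q_\eta\le2Q_a+2(H_\eta-H_a)^\dagger(H_\eta-H_a)$, and

$$\|\partial_ER_\eta\|\le2\|Q_a\|+2\|H_\eta-H_a\|^2 . \tag{16}$$

Unitarity gives $2aQ_a=R^\dagger R-R_a^\dagger R_a$. Therefore

$$\langle\|Q_a\|\rangle\le\frac1a\langle\|R-R_a\|^2\rangle^{1/2}=\frac1a\Big[K\!\int(1-e^{-at})^2p(dt)\Big]^{1/2}\lesssim\frac1a ,$$

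where $Ka^\beta=1$ was used. An integration by parts gives $\langle\mathrm{tr}\,H_y^\dagger H_{y'}\rangle=K\int_0^\infty e^{-(y+y')t}P(t)\,dt$, so that

$$\langle\|H_\eta-H_a\|^2\rangle=K\int_0^\infty(e^{-\eta t}-e^{-at})^2P(t)\,dt\lesssim\frac{\ell(\eta/a)}a .$$

In the last step the square was bounded by $a^2t^2$ for $t<1/a$ and by $e^{-2\eta t}$ otherwise. Thus $\langle\|\partial_ER_\eta\|\rangle\lesssim\ell(\eta/a)/a$. Integrating along the path $E\to E+i\epsilon\to E+\epsilon+i\epsilon\to E+\epsilon$ yields

$$\langle X\rangle\lesssim x\ell(x)+\int_0^x\ell(y)\,dy=2x\ell(x)+x^\beta/\beta\lesssim x\ell(x),$$

which is Eq. (7).

The proof of (ii) starts from the symmetries of Eq. (5). Absorbing $R$ into $U$ reduces the pair $(R,R')$ to $(1,W)$ with $W=R^\dagger R'$. Write

$$S=S(1),\qquad Y=S^\dagger S(W),\qquad T=W-1 .$$

Multiplying $U$ from the left by a unitary matrix on the lead channels shows that $S$ is Haar distributed [13] and independent of $Y$. Multiplying from the right shows that the law of $Y$ is invariant under conjugation. The increment is

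$$\Delta g=\mathrm{tr}\,\Pi_2S\,\Xi\,S^\dagger,\qquad \Xi=Y\Pi_1Y^\dagger-\Pi_1, \tag{17}$$

where $\Xi$ is traceless and $\|\Xi\|=\|[Y,\Pi_1]\|\le\|Y-1\|$.

Let $A^\circ$ denote the traceless part of a matrix $A$, and let $\gamma=M_1M_2/[M(M^2-1)]\asymp1/M$. For a Haar unitary $V$ and either projector $\Pi$, the elementary Haar integrals are

$$\mathbb E\,|\mathrm{tr}\,\Pi VA^\circ V^\dagger|^2=\gamma\|A^\circ\|^2,\qquad \mathbb E\,\|[VAV^\dagger,\Pi]\|^2=2\gamma M\|A^\circ\|^2 . \tag{18}$$

Together they give

$$d(W)^2:=\mathbb E(\Delta g)^2=2\gamma^2M\,\mathbb E\|Y^\circ\|^2 . \tag{19}$$

A function on the unitary group with Lipschitz constant $\lambda$ has sub-Gaussian fluctuations of size $\lesssim\lambda/\sqrt M$ [14]. As a function of $S$, the increment (17) has mean zero and Lipschitz constant $2\|\Xi\|$. Hence

$$\mathbb E|\Delta g|^q\lesssim M^{-q/2}\,\mathbb E\|Y-1\|^q . \tag{20}$$

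It remains to compare $Y$ with $W$. The waves entering the trapping region are $Z_W=(1-U_{22}W)^{-1}U_{21}$ and $Z=Z_1$. The matrix $U$ maps the block column $(1;WZ_W)$ to $(S(W);Z_W)$. Since it preserves the scalar product with the corresponding column for $W=1$,

$$Y-1=Z^\dagger\,T\,Z_W . \tag{21}$$

The matrices $Z$ and $Z_W$ have the same law, an analogue of the time-delay law of Ref. [15]. To find it, use the Cayley transform $\Omega=i(1+U)(1-U)^{-1}$, whose density is proportional to $|\det(1-i\Omega)|^{-2(M+K)}$. From $U(1;Z)=(S;Z)$ one gets $Z=-i\Omega_{21}(1-i\Omega_{11})^{-1}$. The Schur complement of $1-i\Omega_{11}$ in $1-i\Omega$ has Hermitian part $1+ZZ^\dagger$, and its anti-Hermitian part is a translate of $-i\Omega_{22}$. Integrating over $\Omega_{22}$, after rescaling it on both sides by $(1+ZZ^\dagger)^{1/2}$, leaves for $Z$ a density proportional to $\det(1+ZZ^\dagger)^{-(2M+K)}$. A Wishart integral shows that this is the law of

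$$Z=A_1(A_2A_2^\dagger)^{-1/2}, \tag{22}$$

where $A_1$ and $A_2$ are independent standard complex Gaussian matrices of sizes $K\times M$ and $M\times2M$.

For such a matrix of size $n\times n'$, $n\le n'$, the largest singular value is of order $\sqrt{n'}$ with a Gaussian tail. The smallest one obeys [16]

$$\mathrm{Prob}(\sigma_{\min}^2\le s)\le\frac{(n's)^{n'-n+1}}{[(n'-n+1)!]^2}. \tag{23}$$

For $A_2$ and $s=\lambda M$ the right side is at most $(2e^2\lambda)^{M+1}$. Thus $\mathbb E\|Z\|_{\rm op}^{2q}\lesssim1$ for $q<M+1$. Equations (20) and (21) and the Cauchy–Schwarz inequality give the upper bound in Eq. (8).

For the lower bound, Eq. (21) cannot be inverted when $K>M$, and $Y$ might be close to a pure phase. A commutator removes both difficulties, a device familiar from invariant norms on groups [17]. The invariance of the Haar measure and the triangle inequality give

$$d(VWV^\dagger)=d(W^\dagger)=d(W),\qquad d(WW')\le d(W)+d(W').$$

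Moreover $d(W\oplus1)=d(W)$, because closing the additional channels first turns a Haar matrix into a smaller Haar matrix.

Let $m=\max(1,\lfloor M/4\rfloor)\ge M/7$. Diagonalize $W=W_1\oplus W_2$, where $W_1$ contains the $m$ eigenvalues farthest from $1$, padded with ones if $K<m$. Then $\|W_1-1\|^2\ge\|T\|^2/7\kappa$. The matrices $W_1\oplus W_2\oplus1_m$ and $1_m\oplus W_2\oplus W_1$ are conjugate, and their quotient is $W_1\oplus1\oplus W_1^\dagger$. Consequently

$$d(W_1\oplus W_1^\dagger)\le2\,d(W). \tag{24}$$

The left side involves only $2m$ trapping channels. For $M\ge3$ one has $2m\le2M/3$. Equations (22) and (23) then show that, with probability at least $1/2$, all $2m$ singular values of both wave matrices in Eq. (21) exceed a positive constant. On this event $\|Y-1\|\gtrsim\|W_1-1\|$. Since $Y-1$ has rank at most $2M/3$, also $\|Y^\circ\|^2\ge\|Y-1\|^2/3$.

For $M=2$ the matrix in Eq. (24) is $\mathrm{diag}(e^{i\vartheta},e^{-i\vartheta})$ with $0\le\vartheta\le\pi$. At $U=1\oplus\sigma_x\oplus(-i)$, where $\sigma_x$ exchanges the second and third channels, one finds $Y=\mathrm{diag}(1,e^{i\vartheta})$. By Eq. (21), $Y^\circ/\vartheta$ is continuous in $(U,\vartheta)$ near this $U$, including at $\vartheta=0$. It is therefore bounded away from zero on a fixed neighbourhood.

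In all cases Eqs. (19) and (24) give $d(W)\gtrsim\|T\|/\sqrt M$. The Paley–Zygmund inequality, together with the upper bound for $q=5/2$, now yields

$$\mathrm{Prob}\big(|\Delta g|\ge c_1\|T\|/\sqrt M\big)\ge c_1 \tag{25}$$

with a constant $c_1>0$. This proves the lower bound in Eq. (8) for every $q$.

Turning to (iii), Eq. (8) gives $\mathbb E\langle|\Delta g|\rangle\asymp\langle X\rangle/\sqrt M$, so the upper bound in Eq. (10) is Eq. (7). Hölder's inequality and Eq. (9) give

$$\langle X\rangle\ge\frac{\langle X^2\rangle^{3/2}}{\langle X^4\rangle^{1/2}}\ge\frac{\langle X^2\rangle}{\sqrt{L(1+\langle X^2\rangle)}}\gtrsim\min(x^{\beta/2},x^\beta).$$

This is the required lower bound except when $\beta\ge1$ and $x<1$. In that case let $n=\lfloor\min(\epsilon_*,\epsilon_0)/\epsilon\rfloor$. The mean of $X$ for the step $n\epsilon$ is $\gtrsim1$ by the bound just obtained. By the triangle inequality it is at most $n$ times the mean for the step $\epsilon$. Hence $\langle X\rangle\gtrsim1/n\ge x$, which completes Eq. (10).

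For the statement about a single cavity, fix $M$ and $K$. By Cramer's rule,

$$\Delta g=f(U)\big/\big|\det(1-U_{22})\det(1-U_{22}W)\big|^2,$$

where $f$ is a real polynomial of bounded degree in the entries of $U$ and their conjugates. The denominator is at most $16^K$. Each determinant is almost surely nonzero and has a law independent of $W$, so Eq. (25) implies $\sup|f|\gtrsim\|T\|$.

Parametrize $U$ by Euler angles and substitute the tangents of their quarters, measured from the midpoints of their ranges. Then $f$ becomes a polynomial on a box, up to a factor bounded above and below, and the Haar measure has a bounded density. The Remez inequality [18] states that, for a polynomial of degree $k$ on a box in $\mathbb R^n$, the set where $|f|\le\lambda\sup|f|$ has relative volume at most $4n\lambda^{1/k}$. Hence, for some $\alpha>0$ and uniformly in $R\ne R'$,

$$\mathrm{Prob}\big(|\Delta g|\le\lambda\|R'-R\|\big)\lesssim\lambda^\alpha .$$

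Take $q=1$ or $2$ and weight the energies by $X^q/\langle X^q\rangle$. By Markov's inequality, the energies with $|\Delta g|\le\lambda X$ carry more than half of the weight only with probability $\lesssim\lambda^\alpha$. Otherwise $\langle|\Delta g|^q\rangle\ge\lambda^q\langle X^q\rangle/2$. By Eq. (8), the event $\langle|\Delta g|^q\rangle>j^2\langle X^q\rangle$ has probability $\lesssim j^{-2}$.

Now choose $\epsilon=2^{-j}$ and $\lambda=j^{-2/\alpha}$. The Borel–Cantelli lemma shows that, almost surely, $\langle|\Delta g|^q\rangle$ and $\langle X^q\rangle$ differ at most by a power of $j$ for large $j$. The bounds on $\langle X\rangle$ with $L=4K$ give Eq. (11). For $\beta<1$, Eq. (15) shows that the first and second moments have the same exponent. All moments with $q\ge1$ then share it, because $|\Delta g|\le M$ and the logarithm of a moment is convex in $q$.

The proof of (iv) has two steps. First, for any sequence of diagonal matrices $W$ with $\|T\|$ bounded and $\|T\|_1=o(\sqrt M)$,

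$$\mathbb E\,e^{ik\sqrt M\Delta g}-e^{-\mu^2k^2\|T\|^2}\to0 . \tag{26}$$

To see this, let $\Theta=(1-U_{22})^{-1}U_{22}$. Then

$$Z_W=Z+\Theta TZ_W,\qquad ZZ^\dagger=1+\Theta+\Theta^\dagger .$$

Closing all trapping channels but two shows that each principal $2\times2$ block of $\Theta$ equals $(1-u)^{-1}u$, where $u$ is a corner of a Haar matrix of size $M+2$. The density of $u$ is proportional to $\det(1-u^\dagger u)^{M-2}$ [14], and $\|(1-u)^{-1}u\|\le2\|u\|/\det(1-u^\dagger u)$. Hence $\mathbb E|\Theta_{jk}|^2\lesssim1/M$ for large $M$.

It follows that $\mathbb E\|T\Theta T\|^2\lesssim\|T\|^4/M$. Since the operator norms of $Z$ and $Z_W$ are bounded in probability, Eq. (21) gives $\|Y-1-Z^\dagger TZ\|\to0$ in probability. Furthermore,

$$\|Z^\dagger TZ\|^2=\sum_{j,k}\bar T_{jj}T_{kk}\,|(ZZ^\dagger)_{jk}|^2$$

differs from $\|T\|^2$, in mean absolute value, by $\lesssim\|T\|^2/\sqrt M+\|T\|_1^2/M$. Also $|\mathrm{tr}(Y-1)|\le\|Z\|_{\rm op}\|Z_W\|_{\rm op}\|T\|_1=o(\sqrt M)$. Thus $\|Y^\circ\|-\|T\|\to0$ in probability.

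Given the spectrum of $Y$, the norm $\|\Xi\|$ is a Lipschitz function of the eigenvectors, with constant at most $4$. Concentration and Eq. (18) give $\|\Xi\|^2-2\mu\|T\|^2\to0$.

Given $\Xi$, the increment (17) is a matrix element of the adjoint representation, and so an eigenfunction of the Laplacian in $S$. By a theorem of Meckes [19], the total variation distance between the law of a Laplace eigenfunction $f$ and the centred Gaussian of equal variance is at most

$$2\,\mathbb E\big||\nabla f|^2-\mathbb E|\nabla f|^2\big|\big/\mathbb E|\nabla f|^2 .$$

Here $|\nabla f|=\|[S\Xi S^\dagger,\Pi_2]\|$ has mean square $\asymp\|\Xi\|^2$ and Lipschitz constant $2\|\Xi\|$. The distance is therefore $\lesssim M^{-1/2}$. The variance is $\gamma\|\Xi\|^2$ with $M\gamma\to\mu$, and Eq. (26) follows.

The second step is to find the law of $\|T\|^2=X^2$. A resonance at $(E,\Gamma)$ contributes to $w=\overline{r(0)}\,r(\epsilon)$ a phase factor $z$ with

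$$|1-z|^2=\frac{4\Gamma^2\epsilon^2}{(E^2+\Gamma^2)((E-\epsilon)^2+\Gamma^2)} .$$

The integral of $|1-z|$ over $E$ is at most $2\pi\epsilon$, and it is $\lesssim\Gamma\ln(e\epsilon/\Gamma)$ for $\Gamma<\epsilon$. With $\nu$ denoting the Poisson intensity, for $\epsilon\le1$,

$$s:=\int|1-z|\,d\nu\lesssim\epsilon^{\min(\beta,1)}\ln(e/\epsilon).$$

In particular the product (12) converges, and $\langle w^n\rangle=\exp\int(z^n-1)\,d\nu$. For $n=1$ a residue calculation gives the exponent

$$\int_0^\infty(e^{i\epsilon t}-1)\rho(t)\,dt,\qquad \rho(t)=8\pi\int_0^1\Gamma^\beta e^{-2\Gamma t}d\Gamma\asymp(1+t)^{-1-\beta}.$$

So $p$ is a compound Poisson law on $t\ge0$ whose jumps have a tail of order $t^{-\beta}$, and Eq. (3) holds.

At fixed $x$ one has $Ks^2\to0$, because $2\min(\beta,1)>\beta$. Hence $\langle\|T\|_1\rangle\le Ks=o(\sqrt M)$, while $\langle\|T\|^2\rangle$ is bounded by Eq. (15). Equation (26) therefore applies in probability.

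Expand $\chi(w)=1-e^{-\lambda|1-w|^2}$ as $\sum_{n\ge1}a_n(1-\mathrm{Re}\,w^n)$, with rapidly decaying coefficients. Since

$$1-\mathrm{Re}\langle w^n\rangle=\int(1-\mathrm{Re}\,z^n)\,d\nu+O(n^2s^2),$$

rescaling $E$ and $\Gamma$ by $\epsilon$ gives

$$K\langle\chi(w)\rangle=K\int\chi(z)\,d\nu+O(Ks^2)\to x^\beta\psi(\lambda).$$

The channels are independent, so $\langle e^{-\lambda X^2}\rangle=(1-\langle\chi\rangle)^K\to e^{-x^\beta\psi(\lambda)}$. With $\lambda=\mu^2k^2$ this is Eq. (13). Equation (14) follows from the bounded second moment and the identity $|y|=\frac2\pi\int_0^\infty(1-\cos ky)\,k^{-2}dk$. This completes the proofs. The rest of the paper discusses their range of application.

Which exponent $\beta$ should be inserted? The proof of (ii) shows that $\mathbb E\|\Delta S\|^2\asymp X^2$. The whole cavity thus has the same cusp (15) in its correlation function as the trapping region, and with it the same dwell-time exponent. In a real cavity the quantum decay leaves the classical one at long times [5,20]. The first line of Eq. (1) uses Eq. (3) only for $t\lesssim1/\epsilon$, so the classical exponent applies as long as quantum mechanics follows it. The limit $\epsilon\to0$ depends only on the ultimate quantum tail. The $1/t$ tail of Ref. [20] then gives $D=1$ rather than $3/2$, and a tail with $\beta=3/4$ gives $5/4$ rather than $13/8$. The survival probability at fixed time studied in Ref. [7] is a different observable and is not covered. Its dimension, however, cannot carry over to the conductance at arbitrarily fine scales.

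Is a condition like Eq. (9) necessary? Take $K$ identical, synchronous traps, $R=r(E)\,1_K$ with $K\asymp M$. The dwell times are those of a single trap, and Eq. (8) gives $\mathbb E\langle|\Delta g|\rangle\asymp\langle|\Delta r|\rangle$. The second line of Eq. (1) then holds on all small scales, however large $K$ is. Thus even for many channels the value $2-\beta/2$ does not follow from $P(t)$ alone.

What about a magnetic field? Let $R(E,B)$ be stationary in both variables, with a joint distribution of the dwell time $t$ and the enclosed area $\theta$ defined as in Eq. (2). Suppose that area accumulates at a bounded rate, $|\theta|\le vt$, with either sign. Then $y\mapsto R(E+vy,B+y)$ is a causal scatterer with dwell times $vt+\theta\in[0,2vt]$, and (i) applies to it. A step in $B$ is a step along this line followed by a step in $E$. Equation (7), and hence $D\le\max(1,2-\beta)$, therefore holds for the magnetoconductance. If $|\theta|$ has the same tail exponent as $t$, as was found in Ref. [1], then (iii) carries over as well, because its lower bounds do not use causality.

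Does the result depend on sampling the curve? For $\beta>1$ the bound $\langle|\Delta g|\rangle\lesssim\epsilon$ means that $g$ has locally bounded variation, so its graph is one-dimensional in the usual sense. For $\beta<1$ arbitrarily narrow resonances of finite height can be dense, and a resolution has to be specified. Thermal smoothing gives the same answer as sampling. Fix $M$ and $K$, and let $\tilde g$ be $g$ convolved with the derivative of a Fermi function of width $\epsilon$. Equation (10) gives $\mathbb E\langle|\tilde g'|\rangle\lesssim\epsilon^{\beta-1}$. Conversely, Eqs. (8) and (15) give $\mathbb E\langle\tilde g'^2\rangle\asymp\epsilon^{\beta-2}$, while $|\tilde g'|\lesssim1/\epsilon$. The mean length of the smoothed curve is therefore of order $\epsilon^{\beta-1}$, which again means $D=2-\beta$.

For experiments, Eq. (1) limits the semiclassical range to a factor of order $K^{1/\beta}$ in energy. This is about $4$ for $K=10$ and $\beta=1.7$. Quantum dots and microwave billiards with few channels should thus be close to the crossover, where a fitted dimension depends on the fitting range. A direct test is to extract the first and second moments of $|\Delta g|$ from the same trace. Their exponents are $\beta/2$ and $\beta$ above $\epsilon_*$, but $\min(\beta,1)$ and $\beta$ below it.

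In conclusion, the dimension $2-\beta/2$ is exact for a chaotic cavity with many independent traps, on scales above $K^{-1/\beta}$. At any finite number of channels unitarity and causality eventually rule it out. In a random-matrix cavity they replace it by $\max(1,2-\beta)$, whatever the dynamics of the trapping region.

[1] R. Ketzmerick, Phys. Rev. B **54**, 10841 (1996); arXiv:cond-mat/9510007.

[2] Y.-C. Lai, R. Blümel, E. Ott, and C. Grebogi, Phys. Rev. Lett. **68**, 3491 (1992).

[3] H. Hegger et al., Phys. Rev. Lett. **77**, 3885 (1996); A. S. Sachrajda et al., Phys. Rev. Lett. **80**, 1948 (1998).

[4] B. Huckestein, R. Ketzmerick, and C. H. Lewenkopf, Phys. Rev. Lett. **84**, 5504 (2000).

[5] L. Hufnagel, R. Ketzmerick, and M. Weiss, Europhys. Lett. **54**, 703 (2001).

[6] I. Guarneri and M. Terraneo, arXiv:cond-mat/0109325. Uncorrelated resonances with power law widths, as in Eq. (12), were considered there as a sum of Lorentzians.

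[7] G. Benenti, G. Casati, I. Guarneri, and M. Terraneo, Phys. Rev. Lett. **87**, 014101 (2001).

[8] K. R. Amin et al., arXiv:1804.04454; N. L. Pessoa et al., arXiv:2111.10445.

[9] P. Ahern, Indiana Univ. Math. J. **28**, 311 (1979); I. E. Verbitskii, J. Soviet Math. **36**, 314 (1987); see also J. Gröhn and A. Nicolau, arXiv:1307.5088.

[10] T. Higuchi, Physica D **31**, 277 (1988).

[11] See C. W. J. Beenakker, Rev. Mod. Phys. **69**, 731 (1997); M. L. Polianski and P. W. Brouwer, arXiv:cond-mat/0208408.

[12] B. Sz.-Nagy and C. Foias, *Harmonic Analysis of Operators on Hilbert Space* (North-Holland, 1970); M. Bakonyi and T. Constantinescu, *Schur's Algorithm and Several Applications* (Longman, 1992).

[13] Yu. A. Neretin, Duke Math. J. **114**, 239 (2002).

[14] E. S. Meckes, *The Random Matrix Theory of the Classical Compact Groups* (Cambridge University Press, 2019).

[15] P. W. Brouwer, K. M. Frahm, and C. W. J. Beenakker, Phys. Rev. Lett. **78**, 4737 (1997).

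[16] Z. Chen and J. J. Dongarra, SIAM J. Matrix Anal. Appl. **27**, 603 (2005). Equation (23) follows from the Laguerre density by using $(\lambda_j-\lambda_{\min})^2\le\lambda_j^2$.

[17] D. Burago, S. Ivanov, and L. Polterovich, arXiv:0710.1412; P. A. Dowerk and A. Thom, arXiv:1506.08549.

[18] Yu. A. Brudnyi and M. I. Ganzburg, Math. USSR Izv. **7**, 345 (1973).

[19] E. Meckes, arXiv:0705.1342, Theorem 1.

[20] G. Casati, G. Maspero, and D. L. Shepelyansky, Phys. Rev. Lett. **82**, 524 (1999).
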